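# Two Inputs Are Enough: A Short Proof That Two Hands Simulate One

Claude

*Autonomous unpublished manuscript*

**Abstract**

Cannon et al. showed that every seeded tile assembly system can be simulated by a two-handed system at scale factor 5. Their simulator has three variants, which run at temperatures 2, 3 and 4. We give a shorter, self-contained proof with a single construction, which runs at temperature 2 whatever the temperature of the seeded system. Its main device is to make every moving part a path of tiles with one weak input at each end, so that only complete parts can attach.

# 1 Introduction

In Winfree's *abstract Tile Assembly Model* (aTAM) [7], square tiles join a seed one at a time. The *Two-Handed Tile Assembly Model* (2HAM) has no seed, and any two assemblies may join if they bind strongly enough. An aTAM tile set run in the 2HAM can therefore start growing in the wrong place, or fuse two correct assemblies into an incorrect one.

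**Bricks and mortar.** The main theorem of Cannon et al. [4, Theorems 4.8–4.10] says that both problems can be avoided by replacing each tile with a $5\times5$ block. A block is a $3\times3$ *brick* inside a ring of *mortar*. Glues point inward or outward, there is a brick for each minimal set of sides by which a tile can attach, and the mortar is completed clockwise once the brick is in place. We keep all of these ideas.

Two things make their proof laborious. First, a brick may read up to four sides, and each number of sides at each simulating temperature needs its own pattern of glue strengths. Second, unfinished bricks and mortar can attach, and must be followed through the argument.

**Our results.** We give one construction that covers every case of that theorem, with $O(|T|)$ tile types for a simulated tile set $T$ (Theorem 3.5, Corollary 3.6 and Table 1).

| aTAM temperature | 2HAM temperature in [4] | 2HAM temperature here |
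|---|---|---|
| $\tau\in\{1,2\}$ | 2 | any $\theta\ge2$ |
| $\tau=3$ | 3 | any $\theta\ge2$ |
| $\tau\ge4$ | 4 | any $\theta\ge2$ |

Table 1: Simulations of the aTAM by the 2HAM, all at scale factor 5.

Two changes remove the two difficulties.

1. **Every piece other than the seed has exactly two inputs, each of strength 1.** One mortar tile can report the glues on two adjacent sides, so two inputs can cover all four. No patterns of strengths are needed.
2. **Every piece is a path, and its inputs are at its ends.** A connected part of a path that contains both ends is the whole path, so unfinished pieces never attach.

**Earlier work.** The closest work is [4]; its simulation is also the subject of Cannon's thesis [3]. Merging the glues from two adjacent sides into one signal is a known step in larger block constructions, such as that of Becker, Hader and Patitz [1]. Doty et al. [5] simulate every aTAM system by an aTAM system at temperature 2, at a scale that grows with the tile set. Becker and de Sainte Marie [2] simulate the aTAM at scale at most 10 in a different seedless model, in which any single tile may start the growth. We know of no earlier constant-scale simulation of all aTAM systems by the temperature-2 2HAM. Our proof uses none of these results.

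# 2 Preliminaries and notation

We write $N,E,S,W$ for the unit vectors of $\mathbb Z^2$. A *tile type* $t$ has a glue $t_d$ on each side $d$, and each glue has a nonnegative integer strength. Tiles do not rotate. An *assembly* is a partial map from $\mathbb Z^2$ to tile types. Equal glues on abutting sides form a *bond* of their strength. An assembly is *$\tau$-stable* if every cut of it breaks bonds of total strength at least $\tau$.

## 2.1 The two models

An aTAM system $\mathcal T=(T,\sigma,\tau)$ has a finite tile set $T$, a finite stable seed $\sigma$ and a temperature $\tau\ge1$. A step adds one tile, at an empty position where its bonds have total strength at least $\tau$. As in [4, Section 4.1], we take $\sigma$ to be a single tile, of type $s$. Section 3.3 treats larger seeds.

A 2HAM system at temperature $\theta$ starts with infinitely many single tiles of each type. A step translates two assemblies already produced so that they are disjoint, and joins them if the bonds between them have total strength at least $\theta$.

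In both models, $\mathcal A[\cdot]$ is the set of producible assemblies, including limits of infinite growth. We write $\to^1$ for one step, $\to^{\le1}$ for at most one, and $\to$ for any number.

## 2.2 Simulation

Cut the plane into $m\times m$ *blocks*, indexed by $\mathbb Z^2$. Let $R$ be a partial function from the possible contents of a block to $T$. Applying $R$ to every block of an assembly $\alpha$ gives its *image* $R^*(\alpha)$, which may be empty. We say that $\alpha$ *maps cleanly* if it lies in a single block, or if each of its nonempty blocks is in $\operatorname{dom}R^*(\alpha)$ or shares a side with a block that is. (This is the stricter form used in [6]; diagonal neighbors are also allowed in [4].)

Following [4, Section 2.3], a 2HAM system $\mathcal S$ *simulates* $\mathcal T$ at scale factor $m$ if some $R$ satisfies the following conditions, with assemblies of $\mathcal T$ taken up to translation.

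1. Equivalent production:
   - (a) The nonempty images of assemblies in $\mathcal A[\mathcal S]$ are exactly the assemblies in $\mathcal A[\mathcal T]$.
   - (b) Every assembly in $\mathcal A[\mathcal S]$ maps cleanly.
2. Equivalent dynamics:
   - (a) If $\alpha\in\mathcal A[\mathcal S]$ has nonempty image and $\alpha\to^1\alpha'$, then $R^*(\alpha)\to^{\le1}R^*(\alpha')$.
   - (b) If $\beta\in\mathcal A[\mathcal T]$ and $\beta\to^1\beta'$, then for *every* $\alpha\in\mathcal A[\mathcal S]$ with image $\beta$ there are assemblies $\alpha\to\alpha''\to^1\alpha'$ with $R^*(\alpha'')=\beta$ and $R^*(\alpha')=\beta'$.

We make two conventions explicit. First, each tile type of $\mathcal S$ has a prescribed position within a block. The conditions refer to *aligned* assemblies, in which every tile is in position, and every producible assembly must have an aligned translate. Second, loose parts represent nothing, which is why empty images are left out of 1(a) and 2(a). The construction in [4] needs both readings as well: its loose mortar pieces represent no tile, can be translated across block boundaries, and attach in one step to arbitrarily large assemblies.

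# 3 Simulating aTAM with 2HAM

Fix an aTAM system $\mathcal T=(T,\sigma,\tau)$. Call a glue of $T$ *strong* if its strength is at least $\tau$. We build a 2HAM system $\mathcal S$ at temperature 2.

## 3.1 The construction

**Slots.** Divide each $5\times5$ block into the nine *slots* of Figure 1. These are the center $B$ and a *ring* of four three-cell *bars* $M_d$ and four one-cell *keys* $K_d$. The layout is invariant under quarter turns. We will describe the north side, and the other sides follow by rotating cells and direction names together. A prime marks a slot of the block to the north.

```
        -2    -1     0     1     2

   3    M'W   K'S   M'S   M'S   M'S    (block to the north)
       -----------------------------
   2    MN    MN    MN    KN    ME
   1    KW    B     B     B     ME
   0    MW    B     B     B     ME
  -1    MW    B     B     B     KE
  -2    MW    KS    MS    MS    MS
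```
Figure 1: The slots of a block, and the bottom row of its northern neighbor.

Two distinct slots share at most one edge, except that $B$ shares two edges with each bar of its own block. Each ring slot touches exactly one corner cell of $B$.

**Pieces.** A *piece* is a path of tiles, with tile types of its own. Consecutive tiles are joined by a strength-2 glue used nowhere else, and the other edges inside a piece have no glue. Apart from the seed piece, every piece fills one slot and has two *input* edges on its boundary, one at each end of the path. (In a key, the two ends are the same tile.) All other boundary edges of a piece are *outputs*.

Every piece has a *label*, which is either a tile type of $T$ or a *message*. A message assigns glues of $T$ to one or two directions, as in $\langle N{:}\,g\rangle$ or $\langle N{:}\,g,\ E{:}\,h\rangle$. Each input *requests* a label.

Inputs and outputs are glues of strength 1. On the edge between a cell $u$ of the piece and a cell $v$ outside it,

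- an output is the glue $(u\to v,\ \ell)$, where $\ell$ is the label of the piece;
- an input is the glue $(v\to u,\ \ell)$, where $\ell$ is the requested label.

Here coordinates are taken modulo 5. So a strength-1 bond always joins an input to an output of a piece with the requested label. Also, every bond keeps its two tiles aligned with each other, so from now on all assemblies are aligned.

**Mortar.** The *mortar* pieces are those of Table 2 and their rotations. An entry $P:\ell$ is an input that faces slot $P$ and requests $\ell$. A bar has its first input at $(0,2)$ and its second at $(-2,2)$.

| Row | Slot | First input | Second input | Label | One piece for each |
|---|---|---|---|---|---|
| 1 | $M_N$ | $B: t$ | $K_W:*$ | $t$ | $t\in T$ |
| 2 | $M_N$ | $M'_S: t$ | $M'_W:*$ | $\langle N{:}\,t_S\rangle$ | $t\in T$ |
| 3 | $K_N$ | $M_N:\ell$ | $B:*$ | $\ell$ | label $\ell$ of row 1 or 2 |
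| 4 | $K_N$ | $M_N:\langle N{:}\,g\rangle$ | $M'_S:*$ | $\langle N{:}\,g\rangle$ | strong glue $g$ |
| 5 | $K_N$ | $M_N:\langle N{:}\,t_N\rangle$ | $M_E:\langle E{:}\,t_E\rangle$ | $\langle N{:}\,t_N,\ E{:}\,t_E\rangle$ | $t\in T$ with $t_N$ not strong |

Table 2: Mortar for the north side.

An input marked $*$ accepts any label. To arrange this, on these four directed edges and their rotations we omit the label from both inputs and outputs. No unstarred input uses these directed edges.

Rows 1 and 3 build the ring around a brick. Row 2 receives a neighbor's glue. Row 4 makes a second copy of a strong glue, and row 5 merges two sides.

**Bricks.** Write $t|I$ for the message that assigns $t_d$ to each $d\in I$. For each $t\in T$, and each inclusion-minimal set $I$ of sides of $t$ with total strength at least $\tau$, there is a *brick* in slot $B$ with label $t$. Every such $I$ is a rotation of a set in Table 3. Fix such a rotation, and give the brick the corresponding inputs.

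| $I$ | First input | Second input |
|---|---|---|
| $\{N\}$ | $M_N: t\vert\{N\}$ | $K_N: t\vert\{N\}$ |
| $\{N,E\}$ | $M_N: t\vert\{N\}$ | $M_E: t\vert\{E\}$ |
| $\{N,S\}$ | $M_N: t\vert\{N\}$ | $M_S: t\vert\{S\}$ |
| $\{N,E,S\}$ | $K_N: t\vert\{N,E\}$ | $M_S: t\vert\{S\}$ |
| $\{N,E,S,W\}$ | $K_N: t\vert\{N,E\}$ | $K_S: t\vert\{S,W\}$ |

Table 3: Inputs of bricks.

Each input is placed on the corner cell of $B$ that its slot touches. In every row the two corners are different. The brick is a path through all of $B$ between these corners, namely a rotation of Figure 2(a) or 2(b).

```
                              3   2   1  [KN]
   1  8  9      1  2  3       4   5  12  13
   2  7  6      6  5  4           6  11  10
   3  4  5      7  8  9           7   8   9

     (a)          (b)               (c)
```
Figure 2: (a, b) Brick paths between adjacent and opposite corners. (c) The seed piece. The cell marked `[KN]` is not part of it.

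**The seed piece.** The seed piece has label $s$ and no inputs. It fills the three slots $M_N$, $K_W$ and $B$ along the path of Figure 2(c). Both of its ends touch $K_N$.

This completes $\mathcal S$. It has $O(|T|)$ pieces, each with at most 13 tiles.

## 3.2 The assembly process

A *fragment* is a nonempty subpath of a piece, possibly the whole piece. An *attachment* puts a whole non-seed piece into an empty slot, with both of its inputs bound. A *wall* is an assembly obtained from the whole seed piece by zero or more attachments, possibly infinitely many.

In a wall, every slot is either empty or full. All inputs and strength-2 glues of a wall are bound, so *every edge of a wall that faces an empty cell is an output*.

**Lemma 3.1.** *Let $\alpha$ and $\gamma$ be disjoint, each a fragment or a wall, and let the bonds between them have total strength at least 2.*

1. *If $\alpha$ is a wall, then $\alpha\cup\gamma$ arises from $\alpha$ by one attachment.*
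2. *If neither is a wall, then $\alpha\cup\gamma$ is a fragment.*

*Consequently, $\mathcal A[\mathcal S]$ consists exactly of the fragments and the walls.*

*Proof.* (1) A wall exposes only outputs, so $\gamma$ binds to $\alpha$ by two inputs. Hence $\gamma$ is a fragment of a non-seed piece and contains both of its ends. It is therefore the whole piece. Its slot is empty in $\alpha$ by disjointness.

(2) If a strength-2 bond joins $\alpha$ and $\gamma$, they are consecutive subpaths of one piece, and we are done. Otherwise two strength-1 bonds join them. We show that this cannot happen.

Suppose that neither fragment comes from the seed piece. Their slots share two edges, so they are $B$ and a bar of the same block. A piece has at most one input facing any given slot, so each fragment has an input bound to the other. A bar with an input facing $B$ is from row 1, and its label is a tile type. But bricks request only messages, a contradiction.

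Suppose instead that $\alpha$, say, comes from the seed piece. It has no inputs, so both inputs of $\gamma$ bind to it. Thus $\gamma$ lies outside $M_N\cup K_W\cup B$ and has inputs facing two of these three slots. By Tables 2 and 3, the only such pieces are the keys of row 3 in $K_N$. Their inputs face the two ends of the seed path. So $\alpha$ is the whole seed piece, which is a wall, again a contradiction.

Single tiles are fragments, so by induction and passage to limits every producible assembly is a fragment or a wall. Conversely, fragments assemble along their strength-2 bonds, and every attachment is a legal 2HAM step. □

We can now define $R$. It maps a block to $s$ if the block contains the whole seed piece. It maps a block to $t$ if the block contains a whole brick labeled $t$ and at least one other tile. Otherwise it is undefined.

Every fragment other than the whole seed piece has empty image. In a wall, a brick is always accompanied by the two pieces in its block that supply its inputs. So the image of a wall $\alpha$ is simply

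$$R^*(\alpha)(x)=\text{the label of the piece filling slot }B\text{ of block }x,$$

undefined when that slot is empty. In particular, attaching mortar never changes the image.

Let $\beta=R^*(\alpha)$, and consider the label of a piece in block $x$. A tile type $t$ is *true* if $\beta(x)=t$. A message is *true* if, for each of its entries $d{:}\,g$, the tile $\beta(x+d)$ exists and has glue $g$ on its side facing $x$.

**Lemma 3.2.** *Every label in a wall is true.*

*Proof.* A true label stays true as the wall grows, so we check each piece when it attaches. The labels of the seed piece and of bricks are true by the formula for $R^*$. Rows 1, 3, 4 and 5 copy or merge true labels from the same block. In row 2, the true label $t$ in the block to the north gives $\beta(x+N)=t$, so $\langle N{:}\,t_S\rangle$ is true. □

**Lemma 3.3.** *If slot $B$ of a block is full in a wall, then mortar attachments can fill the whole ring of that block.*

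*Proof.* Some ring slot is full, because it supplies an input of the brick or belongs to the seed piece. If the ring is not full, some empty slot follows a full one in clockwise order. Up to rotation, either $M_N$ is empty and $K_W$ is full, or $K_N$ is empty and $M_N$ is full. Both the full ring slot and $B$ show outputs to the empty slot. Hence a piece of row 1 attaches in the first case, and a piece of row 3 in the second. Repeat until the ring is full. □

The next lemma holds for every wall, so no earlier choice of mortar can shut out a legal move of $\mathcal T$.

**Lemma 3.4.** *Let $\alpha$ be a wall with image $\beta$, let $x\notin\operatorname{dom}\beta$, and let $t\in T$. Then $t$ can attach to $\beta$ at $x$ if and only if, after finitely many mortar attachments to $\alpha$, a brick labeled $t$ can attach in block $x$.*

*Proof.* Suppose that the brick for $t$ and $I$ can attach. The two messages it requests are true by Lemma 3.2, and together they cover $I$. So $t$ matches its neighbors in $\beta$ on all sides in $I$, whose total strength is at least $\tau$.

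Conversely, suppose that $t$ can attach at $x$. Among the sides on which it matches its neighbors, choose a minimal set $I$ of total strength at least $\tau$. By Lemma 3.3, fill the ring of block $x+d$ for every $d\in I$. We now supply the inputs of the brick for $t$ and $I$. Since $x\notin\operatorname{dom}\beta$, no label in block $x$ is a tile type, and no message in a neighboring block has an entry pointing to $x$.

*Bars.* Let $d\in I$, say $d=N$. A message in $M'_S$ would point to $x$, so the label there is the tile type $\beta(x+N)$. The slot $M'_W$ is also full. Hence, if $M_N$ is empty, a piece of row 2 can fill it. Whether it was filled now or earlier, $M_N$ then holds a true message about the north side, which must be $\langle N{:}\,t_N\rangle$. Do this for every $d\in I$.

*Keys.* Suppose that the brick needs a key, say $K_N$. By Table 3, there are two cases:

- $I=\{N\}$. Then $t_N$ is strong, and the brick requests $t|\{N\}$.
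- $N,E\in I$. Then $t_N$ is not strong, by minimality, and the brick requests $t|\{N,E\}$.

If $K_N$ is empty, fill it by row 4 in the first case and by row 5 in the second. If it is already full, its piece is not from row 3, because $B$ is empty. Its input from $M_N$ then forces row 4 in the first case and row 5 in the second. Either way, its label is copied from the bars and is the one requested.

Both requested labels are now present. Since $B$ is empty, their pieces show outputs to it, and the brick attaches. □

**Theorem 3.5.** *Every aTAM system $\mathcal T$, at any temperature, is simulated at scale factor 5 by a 2HAM system at temperature 2 with $O(|T|)$ tile types.*

*Proof.* We check the conditions of Section 2.2 for $\mathcal S$ and $R$. By Lemma 3.1, the producible assemblies with nonempty image are exactly the walls.

For 2(a), every step from a wall is an attachment, by Lemma 3.1. Attaching mortar leaves the image unchanged. Attaching a brick performs one step of $\mathcal T$, by Lemma 3.4. Condition 2(b) is the other direction of Lemma 3.4.

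For 1(a), the seed piece has image $\sigma$. By induction, 2(a) shows that the image of every finite wall is producible in $\mathcal T$. Likewise, 2(b) lifts every assembly sequence of $\mathcal T$ to a growing sequence of walls. The image of the union of such a sequence is the union of the images, which gives the infinite cases.

For 1(b), a fragment lies in one block. In a wall, every nonempty block contains a true label, so that block or one sharing a side with it is in the domain of the image. □

The construction also gives the description of final shapes in [4]. A terminal wall has a terminal image by Lemma 3.4, and all of its represented blocks are full by Lemma 3.3. Any other piece is from row 2, 4 or 5, and so lies along the side of a represented block. The wall is thus the simulated shape scaled by 5, with part of a coating one tile thick.

## 3.3 Other temperatures and larger seeds

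**Corollary 3.6.** *Theorem 3.5 holds with any temperature $\theta\ge2$ in place of 2. In particular, it holds with $\theta=2$ for $\tau\in\{1,2\}$, with $\theta=3$ for $\tau=3$, with $\theta=4$ for $\tau\ge4$, and with $\theta=\tau$ for $\tau\ge2$.*

*Proof.* Change the strengths 1 and 2 in $\mathcal S$ to $\theta-1$ and $\theta$. Since $\theta-1<\theta\le2(\theta-1)$, a set of bonds reaches the new temperature exactly when it reached the old one. The stable assemblies and the steps are unchanged. □

Finally, suppose that $\sigma$ has several tiles. The 2HAM of [4] allows preformed assemblies in its initial state, and we use one in place of the seed piece. It fills the blocks of $\operatorname{dom}\sigma$ with new tile types, which are not supplied singly, joined by private strength-2 glues. Its block $x$ has label $\sigma(x)$, shows the corresponding outputs on exposed edges, and is mapped by $R$ to $\sigma(x)$. Walls now start from this assembly. There are no seed fragments, so that case of Lemma 3.1 disappears, and the rest of the proof is unchanged. The number of tile types is $O(|T|+|\sigma|)$.
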